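\documentclass[11pt]{article}
\usepackage[a4paper, total={6.1in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{Unbounded $\bar\nu$-invariants of tamed $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

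\begin{document}
\maketitle

\begin{abstract}
Tamed $G_2$-structures, introduced by Donaldson--Segal and Joyce, generalize torsion-free ones much as symplectic structures generalize K\"ahler metrics. We extend the integer invariant $\bar\nu$ of Crowley, Goette and Nordstr\"om to a deformation invariant of tamed structures, and we find a connected sum operation which changes it. It follows that there are infinitely many closed 2-connected tamed $G_2$-manifolds, that $\bar\nu$ is unbounded on them, and that on infinitely many of them every $G_2$-structure is homotopic to a tamed one.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a closed 7-manifold $M$ has a homotopy invariant $\nu\in\Z/48$, due to Crowley and Nordstr\"om \cite{cn}. For a torsion-free structure, Crowley, Goette and Nordstr\"om \cite{cgn} refined it to the integer
\[
\bar\nu=3\eta(B_M)-24\eta(D_M),
\]
formed from the $\eta$-invariants of the odd signature and spin Dirac operators. This integer is unchanged by torsion-free deformations, and it can separate structures which are homotopic.

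The invariant $\bar\nu$ vanishes for twisted connected sums \cite{cgn}. Scaduto \cite{scaduto} found $\nu$ for many of Joyce's generalized Kummer manifolds \cite{joyce}, where only a few values occur; see also Fornasin \cite{fornasin}. Extra-twisted connected sums realize every odd value of $\nu$, as shown by Goette, Nordstr\"om and Zagier \cite{gnz}, and give a manifold whose $G_2$ moduli space has at least three components \cite{nordstrom}. Behind these computations lie two questions, see \cite{cgn,cgn2}. Is the range of $\bar\nu$ finite? Is there a 2-connected manifold on which every homotopy class of $G_2$-structures contains a torsion-free one?

We answer both questions for the larger class of structures which Donaldson--Segal \cite{ds} and Joyce \cite[Section 2.5]{joyce-conj} proposed as the setting for enumerative invariants of $G_2$-manifolds.

\begin{definition}\label{def}
A \emph{tamed $G_2$-structure} on an oriented 7-manifold is a pair $(\phi,\psi)$, where $\psi$ is a closed positive 4-form and $\phi$ is a closed 3-form such that, at each point,
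\begin{equation}\label{eq:tame}
\alpha\wedge\alpha\wedge\phi<0\qquad\text{for every 2-form }\alpha\neq0\text{ with }\alpha\wedge\psi=0.
\end{equation}
\end{definition}

\noindent A torsion-free structure is the case $\phi=*\psi$. The inequality \eqref{eq:tame} is what bounds the energy of instantons and the volume of associative submanifolds. We know of no earlier closed simply-connected examples apart from deformations of torsion-free ones. Our first result says that these structures retain a good deal of rigidity. Closed tamed manifolds are assumed connected.

\begin{theorem}\label{thm:inv}
Each tamed $G_2$-structure on a closed 7-manifold $M$ has an invariant $\bar\nu(M,\phi,\psi)\in\Z$. It is constant along paths of tamed structures, agrees with the invariant of \cite{cgn} for torsion-free ones, and satisfies $\bar\nu\equiv\nu+24(1+b_1(M))\pmod{48}$.
\end{theorem}

\noindent For example, the two homotopic torsion-free structures of \cite{cgn} with $\bar\nu=0$ and $\bar\nu=-48$ cannot be joined even through tamed structures.

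For $b\geqslant1$ let $N_b$ be the closed oriented 2-connected 7-manifold with $H^4(N_b;\Z)\cong\Z^b$ whose Pontryagin class $p_1$ is four times a primitive class. It is unique up to oriented diffeomorphism \cite[Theorem 1.3]{cn-class}. Thus $N_1$ is an $S^3$-bundle over $S^4$, and $N_a\#N_b\cong N_{a+b}$. Our main result applies to any closed manifold with holonomy in $G_2$, and in particular to each of Joyce's.

\begin{theorem}\label{thm:sum}
There is an integer $c$, prime to $6$, with the following property. Let $(M,\phi,\psi)$ be a closed tamed $G_2$-manifold, let $k\geqslant1$, and let $j\in\{-k,-k+2,\ldots,k\}$. Then $M\#N_{3k}$ has a tamed $G_2$-structure with
\[
\bar\nu=\bar\nu(M,\phi,\psi)+jc.
\]
\end{theorem}

\begin{theorem}\label{thm:all}
Let $b\geqslant170$. Then every $G_2$-structure on $N_b$ is homotopic to a tamed one. In fact $\bar\nu$ takes at least $\lfloor(b-98)/72\rfloor$ values on the tamed structures in each homotopy class.
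\end{theorem}

\noindent Some immediate consequences are:
\begin{itemize}
\item There are infinitely many homotopy types of closed 2-connected tamed $G_2$-manifolds. On these, $\bar\nu$ is unbounded and $\nu$ takes all 48 values.
\item There is no bound, uniform in the manifold, on the number of deformation classes of tamed structures in one homotopy class, even modulo diffeomorphisms.
\item A closed tamed $G_2$-manifold need not admit a torsion-free structure. Indeed $T^7\#N_3$ is tamed, and by Bochner's theorem it has no Ricci-flat metric.
\end{itemize}
Our structures are not torsion-free, and we do not settle either question for metrics with holonomy $G_2$. Nor do we determine the exact value of $c$.

Theorem \ref{thm:inv} rests on a zeroth order perturbation of the Dirac operator whose kernel is topological because of \eqref{eq:tame}. For Theorem \ref{thm:sum} we view $\R^7=\R\times\C^3$ as a family of Eguchi--Hanson spaces over $\R^3$ which degenerates along a line. The periods of the family form a two-valued harmonic 1-form. We twist this form once about the line, which creates three zeros. We then replace each zero by a circle of singular fibers, and rebuild a tamed structure from the new 1-form. The circles produce $N_3$, and the twist changes $\bar\nu$.

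Several ingredients are borrowed. Families of Eguchi--Hanson spaces governed by a harmonic 1-form come from Joyce and Karigiannis \cite{jk}. The $z^{3/2}$ branching, and the construction of closed forms from fiberwise data, come from Donaldson's adiabatic picture \cite{donaldson}. Our K\"ahler potential on $\C^3$ is a version of the approximate one used by Li \cite{li}. Opening a zero into a branch circle is a soft form of the Lawlor neck, for which Yan \cite{yan} gave harmonic models. We make our 1-form harmonic by the method of Calabi \cite{calabi}.

\section{Hypotheses on the pair of forms}

The Euclidean structure on $\R\times\C^3$, with coordinates $t,z_1,z_2,z_3$, is
\[
\phi_0=dt\wedge\omega_0+\re\Omega_0,\qquad\psi_0=\tfrac12\omega_0^2-dt\wedge\im\Omega_0,
\]
where $\omega_0=\frac i2\sum dz_k\,d\bar z_k$ and $\Omega_0=dz_1dz_2dz_3$. Put $e^1=dt$ and $e^2+ie^3=dz_1$. Let $\omega_1$ be the K\"ahler form of the remaining $\C^2$, and let $\omega_2-i\omega_3=dz_2dz_3$. With $*$ the Hodge star of $\R^3$,
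\begin{equation}\label{eq:split}
\phi_0=e^{123}+\sum_a e^a\wedge\omega_a,\qquad\psi_0=\sum_a *e^a\wedge\omega_a+\tfrac12\omega_1^2.
\end{equation}
A 4-form $\psi$ on an oriented 7-manifold is positive if it is pointwise equivalent to $\psi_0$. It then determines a $G_2$-structure, and the 2-forms with $\alpha\wedge\psi=0$ make up $\mathfrak g_2$.

Condition \eqref{eq:tame} is open, is convex in $\phi$, and is unaffected by positive rescaling of either form. It holds for $\phi=*\psi$. Hence the space of tamed pairs on the oriented vector space $\R^7$ is homotopy equivalent to $SO(7)/G_2=\R P^7$. Taking $\alpha$ anti-self-dual on the complement of an associative plane shows that $\phi$ is positive on associative planes. So $\iota_u\phi$ has rank 6 for every $u\neq0$, which makes $\phi$ a positive 3-form. By convexity, $\phi$ and $*\psi$ are homotopic $G_2$-structures.

For a K\"ahler form $\omega$ on a complex threefold with holomorphic volume form $\Omega$, define the function $h(\omega)$ by $\frac16\omega^3=h(\omega)\cdot\frac i8\Omega\wedge\bar\Omega$.

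\begin{lemma}\label{lem:kahler}
If $K$ is a constant with $h(\omega)<4K$, then
\begin{equation}\label{eq:kahler}
\phi=dt\wedge\omega+\re\Omega,\qquad\psi=\tfrac12\omega^2-K\,dt\wedge\im\Omega
\end{equation}
is a tamed $G_2$-structure.
\end{lemma}

\begin{proof}
Both forms are closed. At a point, write $h=h(\omega)$ and identify $(Kh^{-1/2}dt,\omega,h^{1/2}\Omega)$ with $(e^1,\omega_0,\Omega_0)$. Then $\psi=\psi_0$ and $h^{1/2}\phi=a\,e^1\wedge\omega_0+\re\Omega_0$, where $a=h/K$. The quadratic form $-\alpha^2\wedge h^{1/2}\phi$ on $\mathfrak g_2=\mathfrak{su}(3)\oplus\C^3$ is $SU(3)$-invariant, so it suffices to test one element of each summand. On $e^{45}-e^{67}$ it equals $2a$. On $2e^{12}+e^{47}+e^{56}$ it equals $8-2a$.
\end{proof}

\section{Flexibility near points and circles}

\begin{lemma}\label{lem:flex}
Let $Y$ be a point or an embedded circle in a tamed $G_2$-manifold $(M,\phi,\psi)$, and let $(\phi',\psi')$ be a tamed structure near $Y$. Suppose the two pairs are homotopic on $TM|_Y$ through pairs satisfying \eqref{eq:tame}. Then $(\phi,\psi)$ can be deformed through tamed structures, inside any neighborhood of $Y$, to one which equals $(\phi',\psi')$ near $Y$.
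\end{lemma}

\begin{proof}
Let $r$ be the distance to $Y$, and $I$ the radial homotopy operator of a tubular neighborhood. A form $a$ of degree at least 2 pulls back to zero on $Y$, so $a=dIa+Ida$. In particular the closed form $dIa$ agrees with $a$ along $Y$. Hence each pair in the homotopy extends to a tamed structure near $Y$.

Suppose two closed forms $a,a'$ differ by less than $\epsilon$ along $Y$, and let $\varrho$ be a cutoff function equal to 1 near 0. Then $a+d\big(\varrho(r/r_0)I(a'-a)\big)$ equals $a'$ near $Y$. For small $r_0$ it is within $C\epsilon$ of $a$, where $C$ is independent of $r_0,a,a'$. Now divide the homotopy into short steps and apply this to both forms at each step, on successively smaller neighborhoods. The result is tamed because \eqref{eq:tame} is open.
\end{proof}

By a \emph{local model} we mean a tamed structure on $\R^7\#N$, with $N$ closed and simply-connected, which is Euclidean outside a compact set. Lemma \ref{lem:flex} makes any tamed structure on $M$ Euclidean on a small ball. We can then insert a local model, rescaled to $(\delta^3\phi,\delta^4\psi)$ with $\delta$ small. This gives a tamed structure on $M\#N$.

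\section{Extension of the $\bar\nu$-invariant}

Let $(M,\phi,\psi)$ be tamed, with the metric $g$ determined by $\psi$. The real spinor bundle is $\R\oplus T^*M$, and the $G_2$-structure corresponds to the unit spinor $s=(1,0)$. Set
\[
D_\psi(f,\alpha)=\big(d^*\alpha,\;df\pm*(d\alpha\wedge\psi)\big).
\]
The sign is chosen so that the symbol is Clifford multiplication, and it plays no further role. Since $d\psi=0$, this operator is formally self-adjoint. Where the structure is torsion-free it is the Dirac operator.

\begin{prop}\label{prop:kernel}
If $M$ is closed, then $\dim\ker D_\psi=1+b_1(M)$. On a local model, $D_\psi$ has no nonzero solution which decays at infinity.
\end{prop}

\begin{proof}
Let $D_\psi(f,\alpha)=0$. Applying $d^*$ to the second component gives $\Delta f=0$, since $d\alpha\wedge\psi$ is closed. So $f$ is constant and $d\alpha\wedge\psi=0$. By Stokes' theorem $\int d\alpha\wedge d\alpha\wedge\phi=0$, and \eqref{eq:tame} forces $d\alpha=0$. Thus $\alpha$ is harmonic. The converse is clear.

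On a local model a decaying solution is $O(|x|^{-6})$, with derivatives $O(|x|^{-7})$. The same argument gives $f=0$ and $d\alpha=0$. Then $\alpha$ is the differential of a harmonic function with a limit at infinity, so $\alpha=0$.
\end{proof}

Now let $M$ be closed, and let $W$ be a compact spin 8-manifold with boundary $M$ and a product metric near it. Let $n(W)$ be the signed number of zeros of a generic positive spinor extending $s$. By \cite{cn}, $\nu\equiv\chi(W)-3\sigma(W)-2n(W)\pmod{48}$. Let $\cA$ be a self-adjoint operator on $M$ with the same symbol as $D_M$. Change the Dirac operator of $W$ by a zeroth order term so that its tangential part is $\cA$, and let $\ind(W,\cA)$ be its index with the boundary condition of \cite{aps}. Define
\begin{equation}\label{eq:def}
\bar\nu(M,s,\cA)=\chi(W)-3\sigma(W)-2n(W)+48\ind(W,\cA)+24\dim\ker\cA.
\end{equation}
For $\cA=D_M$, the Atiyah--Patodi--Singer theorem converts this into $3\eta(B_M)-24\eta(D_M)$ plus an integral over $M$ which vanishes when $s$ is parallel; see the proofs of \cite[Theorem 1.2, Lemma 1.3]{cgn}. Changing $\cA$ changes the index by a spectral flow on $M$. So \eqref{eq:def} is always independent of $W$. It is constant under deformations of $g,s,\cA$ during which $\dim\ker\cA$ is constant.

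\begin{proof}[Proof of Theorem \ref{thm:inv}]
Put $\bar\nu(M,\phi,\psi)=\bar\nu(M,s,D_\psi)$, and combine the preceding remarks with Proposition \ref{prop:kernel}.
\end{proof}

The pair $(-\phi,\psi)$ is tamed for the opposite orientation of $M$. We call it the \emph{mirror image}. Reversing the orientation of $W$ replaces $\sigma$ by $-\sigma$, $n$ by $\chi-n$, and $\ind$ by $-\ind-\dim\ker\cA$. Hence passing to the mirror image changes the sign of $\bar\nu$.

\begin{remark}\emph{
Proposition \ref{prop:kernel} also extends a familiar obstruction to holonomy $G_2$. Let $b_1(M)=0$ and let $\beta$ be a closed 2-form. Then $(0,*(\beta\wedge\psi))$ lies in the image of $D_\psi$. Arguing as above, $[\beta]$ has a representative with $\beta\wedge\psi=0$. So $x\mapsto x^2\cup[\phi]$ is negative definite on $H^2(M;\R)$.
}\end{remark}

\section{Comparison of $\bar\nu$-invariants}

\begin{prop}\label{prop:add}
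Inserting a given local model changes $\bar\nu$ by an integer which depends only on the model. The mirror image of the model changes $\bar\nu$ by the negative of this integer.
\end{prop}

\begin{proof}
Let $X_1$ be $M$ minus the center of a Euclidean ball, and let $X_3$ be a flat $T^7$ minus a point. Let $X_2=\R^7$, and let $X_4=\R^7\#N$ be the model. On each $X_i$ choose a positive function $\rho$ equal to $|x|$ on the end. The metric $\rho^{-2}g$ has a cylindrical end with cross-section $S^6$. The operator $\cA_i=\rho^4D_\psi\rho^{-3}$ is self-adjoint for this metric, and it is the Dirac operator on the end.

The Dirac operator of $S^6$ has no spectrum in $(-3,3)$. So there is an $\epsilon\in(0,1)$ such that no $\cA_i$ has nonzero spectrum in $[-3\epsilon,3\epsilon]$. Homogeneous harmonic spinors on $\R^7\setminus0$ have degree $\geqslant0$ or $\leqslant-6$. Hence the $L^2$ kernel of $\cA_i$ corresponds to solutions which extend over the puncture if $i=1,3$, and to decaying solutions if $i=2,4$. By Proposition \ref{prop:kernel} the four dimensions are $1+b_1(M)$, $0$, $8$, $0$.

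For $i\in\{1,3\}$ and $j\in\{2,4\}$, join $X_i$ and $X_j$ by a neck of length $T$ to obtain $X_{ij}$, with operator $\cA_{ij}$. This is a conformal rescaling of the tamed connected sum. The rescaling does not change the dimension of the kernel, so $\cA_{ij}$ may be used in \eqref{eq:def}. Cutting spinors along the neck shows that, for large $T$, the number of eigenvalues of $\cA_{ij}$ in $[-2\epsilon,2\epsilon]$ is at most $\dim\ker\cA_i+\dim\ker\cA_j$. By Proposition \ref{prop:kernel} this sum equals $\dim\ker\cA_{ij}$. So $\cA_{ij}+\epsilon$ is invertible, and gives the same index in \eqref{eq:def} as $\cA_{ij}$.

Let $\Sigma$ be a disk with four strip-like ends and four boundary lines, with a metric which is a product on the ends and near the lines. Scale it by $T$. Along the $i$th line, attach to $S^6\times\Sigma$ the product of $\R$ with the truncation of $X_i$. The result is a spin cobordism $V$, with cylindrical ends, from $X_{12}\sqcup X_{34}$ to $X_{14}\sqcup X_{32}$.

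Change the Dirac operator of $V$ by a zeroth order term, of norm at most $\epsilon$ on $S^6\times\Sigma$, so that it becomes $\partial_u+\cA_i+\epsilon$ on $X_i\times\R$ and $\partial_u+\cA_{ij}+\epsilon$ on the ends. This operator and its adjoint are bounded below by $\epsilon$ on spinors supported in $X_i\times\R$, collar included. They are bounded below by $3-\epsilon$ on spinors supported in $S^6\times\Sigma$. A partition of unity with gradient $O(1/T)$ shows that the operator is invertible for large $T$. So $V$ contributes nothing to the index, and
\[
\bar\nu(X_{14})+\bar\nu(X_{32})-\bar\nu(X_{12})-\bar\nu(X_{34})=\chi(V)-3\sigma(V)-2n(V).
\]
The right side does not depend on $X_1$. Indeed $\sigma(V)=0$, since $H_4(V)$ comes from the boundary; $\chi(X_1)=1$; and the spinor may be taken translation-invariant on $X_1\times\R$. Choosing $X_1=X_3$ shows that it is zero. Thus
\[
\bar\nu(M\#N)-\bar\nu(M)=\bar\nu(T^7\#N)-\bar\nu(T^7).
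\]
The last assertion follows by taking mirror images on the right.
\end{proof}

\begin{remark}\label{rem:local}\emph{
Modulo 48 the index is not needed, and the same cobordism applies to arbitrary $G_2$-structures. If a ball with a $G_2$-structure is replaced by another manifold with the same structure near its boundary, then the change in $\nu$ is independent of the surrounding closed manifold.
}\end{remark}

\section{Two-valued harmonic 1-forms}\label{sec:forms}

Write $\R^3=\R\times\C$ with coordinates $(t,z)$. A \emph{two-valued} form on the complement of a link is a form on a double cover which is odd under the deck transformation. The standard example, branched along the $t$-axis, is
\[
f_0=\tfrac23\re z^{3/2},\qquad\hat f_0=\tfrac23\im z^{3/2},\qquad\lambda_0=df_0,\qquad*\lambda_0=d\hat f_0\wedge dt.
\]

\begin{hypothesis}\label{hyp}
The two-valued function $f$ is branched along the $t$-axis and equals $f_0$ outside a compact set. Near the axis it is $\frac23\re(B(t)z^{3/2})$ for some $B:\R\to S^1$. Off the axis it has exactly $m$ critical points in $\R^3$, each nondegenerate of index $1$ or $2$.
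\end{hypothesis}

\begin{lemma}\label{lem:f}
Hypothesis \ref{hyp} can be satisfied with $(m,\deg B)=(2,0)$, and with $(m,\deg B)=(3,1)$.
\end{lemma}

\begin{proof}
For the first case, create a cancelling pair of critical points of $f_0$ in a small ball off the axis.

For the second, write $z=re^{i\theta}$ and take $f=\frac23\re(\Psi(t,r)z^{3/2})$. To define $\Psi$, alter the function $r^3$ in a small disk of the half-plane $\{r>0\}$ by creating a minimum and a saddle, and lower the minimum value to zero. Call the result $H^2$, with $H\geqslant0$. Near the minimum, $H=|\zeta|$ for a complex coordinate $\zeta$. Choose $\Psi$ so that $r^{3/2}|\Psi|=H$, with $r^{3/2}\Psi=\zeta$ near the minimum, $\Psi=B(t)$ near $r=0$, and $\Psi=1$ outside a compact set. The winding numbers agree if $\deg B=1$ and $\zeta$ is suitably oriented.

On the circle $\{\Psi=0\}$ we have $df\neq0$, because $d\Psi$ is onto. Elsewhere $f=\frac23H(t,r)\cos\theta'$, where $\theta'=\frac32\theta+\arg\Psi$. So the critical points lie over the saddle of $H$, where $\sin\theta'=0$. There are three of them, and their Hessians are nondegenerate and indefinite.
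\end{proof}

A critical point of $f$ has a Morse chart in which $df=\pm\re(\zeta\,d\zeta)$. Here $\zeta=\rho+iy$, where $\rho\geqslant0$ and $y$ are the radius and height in cylindrical coordinates. We will replace this by
\begin{equation}\label{eq:neck}
\lambda_a=\re\big(\sqrt{\zeta^2-a^2}\,d\zeta\big),\qquad a>0.
\end{equation}
This closed two-valued form is even in $\rho$, and so it is smooth across $\{\rho=0\}$. It is branched along the circle $\{\zeta=a\}$, and has no zeros elsewhere. It pulls back to zero on the disk $\Delta=\{y=0,\ \rho\leqslant a\}$.

\begin{prop}\label{prop:base}
Let $f$ satisfy Hypothesis \ref{hyp}. Replacing $df$ by \eqref{eq:neck} near each critical point gives a closed two-valued 1-form $\lambda$, nowhere zero on the complement of a link $L$ consisting of the axis and $m$ small circles. After moving $\lambda$ by a compactly supported isotopy, there is a metric $g$ on $\R^3$, with the Euclidean volume form, such that:
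\begin{enumerate}
\item[(i)] $d*_g\lambda=0$;
\item[(ii)] outside a compact set, $g$ is Euclidean and $\lambda=\lambda_0$;
\item[(iii)] each component of $L$ has a neighborhood with oriented coordinates $(t,z)$, where $t$ is periodic for the circles, in which $g$ is Euclidean and $\lambda=\lambda_0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q=\{|t|,|z|\leqslant R\}$ contain the support of $f-f_0$ and the Morse charts in its interior, and let $Q'=\{|t|,|z|\leqslant2R\}$. Call a path in the double cover \emph{positive} if the 1-form is positive on its tangent vectors. Say that a point \emph{escapes} if a positive path joins it to a point outside $Q'$.

For $df$, every regular point escapes. To see this, use a metric near the axis which is Euclidean in the coordinates $(t,B^{2/3}z)$. A gradient ray which stays in $Q'$ converges to a saddle, or reaches the axis along one of three half-planes. Such rays fill a set of measure zero. Since short positive paths from a regular point reach an open set, the claim follows.

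Let the Morse charts be $\{|\zeta|\leqslant r_0\}$. By compactness there is an $r_1>0$ such that all points of their boundary spheres escape along paths which avoid the balls $\{|\zeta|\leqslant2r_1\}$. On the shell $\{r_1\leqslant|\zeta|\leqslant r_0\}$ the form $\lambda_a$ is exact, and it tends to $df$ as $a\to0$. For small $a$, interpolate between primitives on $\{r_1\leqslant|\zeta|\leqslant2r_1\}$ to define $\lambda$.

Every point off $L$ escapes for $\lambda$ as well. In each half-plane of a chart, the curves on which $\sqrt{\zeta^2-a^2}\,d\zeta$ is real are positive. All but the three which end at $\zeta=a$ run to the boundary sphere in both directions. From a point outside the charts, follow a positive path for $df$ until it leaves $Q'$ or meets one of these spheres. By the deck transformation, every point is also reached by a positive path from outside $Q'$.

Near the axis, $\lambda=\lambda_0$ in the coordinates $(t,B^{2/3}z)$. Near a circle, $\lambda=\lambda_0$ if $z$ is a suitable holomorphic function of $\zeta$ and $\pm t$ is the angular coordinate.

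We next find a closed two-valued 2-form $\mu$ with $\lambda\wedge\mu>0$. Choose a function $T$ with $\partial_tT\geqslant0$ which vanishes on $Q$, equals $t$ outside $Q'$, and is independent of $z$ near the axis. Then $\mu_1=d\hat f_0\wedge dT$ is closed, equals $*\lambda_0$ outside $Q'$, and has $\lambda\wedge\mu_1\geqslant0$.

Let $\mu_2$ be the sum, over the components of $L$, of the forms $d(\varrho(|z|)b(t)\hat f_0\,dt)$ in the above coordinates. Here $\varrho$ is a cutoff function, and $b\geqslant0$ is compactly supported and equals 1 near $L\cap Q'$. Then $\lambda\wedge\mu_2>0$ on a punctured neighborhood of $L\cap Q'$. The rest of $Q'$ is compact. Through each of its points take a positive path which starts and ends outside $Q'$. Close it up to an embedded loop in the part of the double cover outside $Q'$, which is connected. The odd part of a Thom form of a thin tube about this loop is a closed two-valued form. Its product with $\lambda$ is nonnegative on $Q'$, and positive at the given point. After adding finitely many large multiples of such forms to $\mu_2$, we have $\lambda\wedge\mu_2>0$ on $Q'\setminus L$.

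For small $\epsilon>0$, the form $\mu=\mu_1+\epsilon\mu_2$ has $\lambda\wedge\mu>0$ everywhere off $L$. Near $L$ it is $d\hat f_0\wedge dt$ times a positive function of $t$, and we absorb this function by reparametrizing $t$. Choose a volume form which is Euclidean in these coordinates near $L$, is standard outside a large ball, and gives that ball its Euclidean volume. At each point off $L$, the metrics with this volume form and with $*\lambda=\mu$ correspond to conformal structures on $\ker\lambda$, and so form a contractible set. Hence the flat metrics near $L$ and near infinity extend to a metric satisfying (i)--(iii). Finally, Moser's theorem makes the volume form Euclidean.
\end{proof}

\section{Families of Eguchi--Hanson spaces}\label{sec:family}

We now turn the data $(L,\lambda,g)$ of Proposition \ref{prop:base} into a local model.

\subsection{The standard family}

Let $P_0=\R\times\C^3$, with projection $\pi(t,w)=(t,z)$, where $z=w_1^2+w_2^2+w_3^2$. The group $SO(3)$ acts on the fibers. Fix $\delta>0$ so small that the coordinates in Proposition \ref{prop:base}(iii) are valid for $|z|<3\delta$. Let $\kappa\geqslant|z|$ be a smooth positive nondecreasing function of $|z|$, constant near $0$, with $\log\kappa$ subharmonic and $\kappa=|z|$ for $|z|\geqslant\delta$. Put
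\[
U=\sqrt{2(|w|^2+\kappa)},\qquad\omega=\ddb U,\qquad\Omega=2\,dw_1dw_2dw_3.
\]
The function $\log U$ is plurisubharmonic, strictly so in non-radial directions, and it increases radially. Hence $\omega$ is K\"ahler.

On a fiber let $\omega_1=\omega$ and $\omega_2-i\omega_3=\Omega/dz$. For a potential $U(u)$, where $u=|w|^2$, the ratio $\omega_1^2/\omega_2^2$ is $4\big(uU'^2+(u^2-|z|^2)U'U''\big)$. In our case this gives
\begin{equation}\label{eq:ratio}
\frac{\omega_1^2}{\omega_2^2}=1-\frac{\kappa^2-|z|^2}{(|w|^2+\kappa)^2}.
\end{equation}
So the fibers with $|z|\geqslant\delta$ are hyperk\"ahler, and they are Eguchi--Hanson spaces. The integral of $\sum e^a\wedge\omega_a$ over the sphere $\{w\in\sqrt z\,\R^3\}$ in a fiber is $4\pi\lambda_0$.

Let $\cF^p$ be the ideal of forms generated by pullbacks of $p$-forms on the base. A form in $\cF^p$ has a \emph{leading term} in $\cF^p/\cF^{p+1}$, which is a $p$-form on the base with values in forms on the fibers. Consider the closed forms
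\begin{equation}\label{eq:std}
\Phi=dt\wedge\omega+\re\Omega,\qquad\Theta=\tfrac i2dz\,d\bar z\wedge\omega-dt\wedge\im\Omega,\qquad\Xi=\tfrac12\omega^2.
\end{equation}
They lie in $\cF^1$, $\cF^2$, $\cF^0$, and their leading terms are
\begin{equation}\label{eq:lead}
\sum e^a\wedge\omega_a,\qquad\sum*e^a\wedge\omega_a,\qquad\tfrac12\omega_1^2.
\end{equation}
With $\vol$ the Euclidean volume form of the base, set
\begin{equation}\label{eq:K}
\phi_K=K\pi^*\!\vol+\Phi,\qquad\psi_K=K\Theta+\Xi.
\end{equation}
This is the pair \eqref{eq:kahler} for the K\"ahler form $\omega_K=\omega+K\frac i2dz\,d\bar z$. Since the Laplacian of $\kappa$ is bounded,
\begin{equation}\label{eq:bound}
\omega\leqslant U^{-1}\ddb(|w|^2+\kappa)\leqslant C(1+|w|)^{-1}\big(\ddb|w|^2+i\,dz\,d\bar z\big).
\end{equation}
As $|dz|=O(|w|)$, it follows that $h(\omega)$ is bounded. By \eqref{eq:ratio} we have $h(\omega_K)\leqslant K+h(\omega)\leqslant2K$ for large $K$. So \eqref{eq:K} is then tamed on all of $P_0$, by Lemma \ref{lem:kahler}.

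\subsection{The family determined by $\lambda$}

The moment maps of $\omega_1,\omega_2,\omega_3$ for the $SO(3)$-action combine, at each point, to a linear map $A$ from the tangent space of the base to $\R^3$. Up to signs,
\[
A(v)=\re(dz(v)w)\pm2U^{-1}dt(v)\,\re w\times\im w,
\]
and we fix the overall sign so that $\det A\geqslant0$. When $|z|\geqslant\delta$ we have $|Av|^2=\lambda_0(v)^2+\frac12(|w|^2-|z|)|v|^2$. So $A$ embeds the fiber as the set
\begin{equation}\label{eq:EH}
\{A:\ \det A\geqslant0,\ \ A^TA=\lambda\otimes\lambda+qg\text{ for some }q\geqslant0\},
\end{equation}
with $\lambda=\lambda_0$ and $g$ Euclidean. The generic orbits are hypersurfaces in the fiber, so the moment maps determine the 2-forms. Thus any oriented Euclidean 3-space with a nonzero covector $\pm\lambda$ canonically determines an Eguchi--Hanson space \eqref{eq:EH}, together with the tensors \eqref{eq:lead}.

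Define $\pi:P\to\R^3$ to be the bundle \eqref{eq:EH} away from $L$, and to be the standard family over $\{|z|<3\delta\}$ in the coordinates near each component of $L$. The two are glued by $A$ where $|z|>\delta$. Far along the axis, these coordinates differ from the original ones by a translation in $t$ and a rotation of $z$ through a multiple of $2\pi/3$. Such a rotation is covered by multiplying $w$ by a cube root of unity, which preserves $U$ and $\Omega$. Hence $P=P_0$ over the complement of a compact subset of the base.

Let $\cU\subset\R^3$ be the union of the tubes $\{|z|\leqslant2\delta\}$ about $L$ and the complement of a large open ball. Over a neighborhood of $\cU$ we have the forms \eqref{eq:std}.

\begin{lemma}\label{lem:closed}
The forms \eqref{eq:std} over $\cU$ extend to closed $SO(3)$-invariant forms $\Phi\in\cF^1$, $\Theta\in\cF^2$, $\Xi$ on $P$, with leading terms \eqref{eq:lead}.
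\end{lemma}

\begin{proof}
Choose any extensions with these leading terms. Their derivatives are closed forms in $\cF^2$, $\cF^3$, $\cF^1$, supported over a compact subset of $\R^3\setminus\cU$. The leading term of a closed form in $\cF^p$ is fiberwise closed. If it is fiberwise exact, we can remove it by subtracting the derivative of a form in $\cF^p$, again supported over such a compact set. Proceeding upward in $p$ changes the extensions only in lower order terms.

The fibers $T^*S^2$ have cohomology of positive degree only in degree 2, so each form meets one obstruction. For $\Phi$ it is a multiple of $d\lambda=0$. For $\Theta$ it is a multiple of $d*\lambda=0$. For $\Xi$ it is a compactly supported two-valued 3-form on $\R^3\setminus\cU$. This set is connected and its double cover is nontrivial, so the 3-form has a compactly supported two-valued primitive. We remove the obstruction by adding to $\Xi$ a fiberwise closed form in $\cF^2$ whose periods are given by this primitive. Finally, average over $SO(3)$.
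\end{proof}

\subsection{The ends of the fibers}

\begin{prop}\label{prop:P}
There is an $SO(3)$-equivariant identification of $P$ with $P_0$ outside compact sets, with the following property. For large $K$, the manifold $P$ has an invariant tamed structure which equals the structure \eqref{eq:K} of $P_0$ outside a compact set.
\end{prop}

\begin{proof}
Far out in a fiber, write $A=kG$ with $k\in SO(3)$ and $G$ a positive symmetric matrix, and put $\det G=e^{3\tau}$. We identify the ends of the fibers of $P$ and $P_0$ by the coordinates $(\tau,k)$. This is the identity outside a compact subset of the base. Everything below is supported over a fixed compact subset of the base, and all limits are uniform there.

Let $\vartheta=\pm k^{-1}dk$, regarded as an $\R^3$-valued form. With the right sign, the 2-form on the fiber associated to a tangent vector $v$ is $d\langle Gv,\vartheta\rangle$. The formula for $A$ shows that $e^{-\tau}G\to g^{1/2}$ and $\partial_\tau(e^{-\tau}G)\to0$ as $\tau\to\infty$. This holds near $L$ too. So, using also \eqref{eq:ratio}, the leading terms of $\Phi,\Theta,\Xi$ are asymptotic to the expressions \eqref{eq:lead} formed from the flat triple $d(e^\tau\vartheta_a)$ on $\C^2/\pm1$ and the coframe given by the rows of $g^{1/2}$.

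Write $\Phi_0,\Theta_0,\Xi_0$ for the forms on $P_0$. The end of a fiber has real cohomology only in degrees 0 and 3. The procedure in Lemma \ref{lem:closed} therefore gives invariant forms $\beta_1\in\cF^1$, $\beta_2\in\cF^2$ and $\beta_3$ on the end such that
\[
\Phi-\Phi_0=d\beta_1+\pi^*\upsilon,\qquad\Theta-\Theta_0=d\beta_2,\qquad\Xi-\Xi_0=d\beta_3,
\]
where $\upsilon$ is a compactly supported 3-form on $\R^3$. After changing $\beta_1$, we may assume $\upsilon$ vanishes on $\cU$. We subtract $\pi^*\upsilon$ from $\Phi$.

For $u\in[0,1]$ let $e^a_u$ be the rows of the matrix $g^{u/2}$. They form an orthonormal coframe for a metric with volume form $\vol$ and Hodge star $*_u$. Put $\gamma_3=0$ and
\[
\gamma_1(u)=-\sum(e^a_u-e^a_0)\wedge e^\tau\vartheta_a,\qquad\gamma_2(u)=\sum(*_ue^a_u-*_0e^a_0)\wedge e^\tau\vartheta_a.
\]
Let $\varrho(\tau)$ equal 1 for $\tau\leqslant\tau_1$ and 0 for $\tau\geqslant2\tau_1$, with $|\varrho'|\leqslant2/\tau_1$. Redefine $\Phi,\Theta,\Xi$ on the end by replacing $\beta_j$ with
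\[
\varrho(\tau)\big(\beta_j-\gamma_j(1)\big)+\gamma_j(\varrho(\tau)).
\]
The new forms are closed and lie in $\cF^1,\cF^2,\cF^0$. They are unchanged for $\tau\leqslant\tau_1$, and equal $\Phi_0,\Theta_0,\Xi_0$ for $\tau\geqslant2\tau_1$.

We estimate their leading terms. An invariant form on a fiber which is divisible by $d\tau$ and has degree 1 or 3 remains closed when multiplied by $\varrho(\tau)$, so such terms in $\beta_j$ may be ignored. Modulo these, the leading term of $\beta_j-\gamma_j(1)$ is a combination of the $\vartheta_a$ if $j=1,2$, and a multiple of $\vartheta_1\vartheta_2\vartheta_3$ if $j=3$. By the asymptotics above, the coefficients and their $\tau$-derivatives are $o(e^\tau)$ and $o(e^{2\tau})$ respectively. Hence, by taking $\tau_1$ large, we can make the new leading terms on $\{\tau\geqslant\tau_1\}$ as close as we like to \eqref{eq:lead} for the flat triple and the coframe $e^a_{\varrho(\tau)}$.

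Now fix $\tau_1$, and define $(\phi_K,\psi_K)$ on $P$ by \eqref{eq:K}. Outside a compact set, and on the part of $\pi^{-1}(\cU)$ with $\tau\leqslant\tau_1$, it is locally the structure of $P_0$ and so is tamed for large $K$. What remains has compact closure, on which $\pi$ is a submersion. There, choose a horizontal distribution and use the rescaled coframe $K^{1/2}e^a$ on the base. The lower order terms of $K^{1/2}\phi_K$ and $\psi_K$ become $O(K^{-1/2})$. The other terms form the Euclidean pair \eqref{eq:split}, exactly where $\tau\leqslant\tau_1$ and up to the small error above elsewhere. As \eqref{eq:tame} is open, the structure is tamed for large $K$.
\end{proof}

\subsection{Passing to a local model}

It remains to find a large piece of $P_0$ inside a deformation of Euclidean space.

\begin{lemma}\label{lem:flat}
Let $K$ be large and $R\geqslant1$. There is a K\"ahler form $\omega'$ on $\C^3$ with $h(\omega')<4K$, which equals $\omega_K$ for $|w|\leqslant R$ and equals a constant form $\omega_\infty$ outside a compact set.
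\end{lemma}

\begin{proof}
The form $\omega_K$ has the potential $\Upsilon=U+\frac K2|z|^2$. For $\Lambda>0$ and $\epsilon\in(0,1]$ put
\[
\Upsilon_\epsilon=\Upsilon+\epsilon|w|^4,\qquad\Upsilon'=\Lambda\log(1+\Upsilon_\epsilon/\Lambda).
\]
Each summand of $\Upsilon_\epsilon$ has plurisubharmonic logarithm, and so
\[
0\leqslant\ddb\Upsilon'\leqslant(1+\Upsilon_\epsilon/\Lambda)^{-1}\ddb\Upsilon_\epsilon.
\]
For $|w|\geqslant1$ put $q=|w|^{-1}+\epsilon|w|^2$. Then $\Upsilon_\epsilon\geqslant q|w|^2$. By \eqref{eq:bound}, $\ddb\Upsilon_\epsilon\leqslant C(i\,dz\,d\bar z+q\,\ddb|w|^2)$. Therefore, with constants independent of $\epsilon$,
\[
h(\ddb\Upsilon')\leqslant C\Lambda^3\,\frac{|w|^2q^2+q^3}{q^3|w|^6}\leqslant C'\Lambda^3|w|^{-3}.
\]
On each compact set, $h(\ddb\Upsilon_\epsilon)\to h(\omega_K)\leqslant2K$ as $\epsilon\to0$. So if we take $\Lambda$ large and then $\epsilon$ small, we have $h(\ddb\Upsilon')\leqslant3K$ everywhere, and $\Upsilon'$ is as $C^2$-close as we like to $\Upsilon$ on $\{|w|\leqslant2R\}$.

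With these choices fixed, $\Upsilon'=O(\log|w|)$, $d\Upsilon'=O(|w|^{-1})$ and $\ddb\Upsilon'=O(|w|^{-2})$. For small $\epsilon'>0$, the potential $\Upsilon'+\epsilon'|w|^2$ therefore defines a K\"ahler form with $h\leqslant\frac72K$. Patch it to $\Upsilon$ on $\{R\leqslant|w|\leqslant2R\}$, and cut off the term $\Upsilon'$ on a distant annulus. Both steps change the K\"ahler form arbitrarily little.
\end{proof}

Proposition \ref{prop:P} gives a large round ball $\cB_0\subset P_0$ and a compact region $\cB\subset P$ whose complements are identified. Let $N$ be the closed manifold obtained from $S^7=P_0\cup\infty$ by replacing $\cB_0$ with $\cB$. We will see in Proposition \ref{prop:top} that $N$ is simply-connected.

\begin{prop}\label{prop:model}
There is a local model on $\R^7\#N$. It is obtained from Euclidean space by a compactly supported homotopy of $G_2$-structures, followed by the replacement of a copy of $\cB_0$ by $\cB$.
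\end{prop}

\begin{proof}
Apply Lemma \ref{lem:flat} with $R$ larger than the radius of $\cB_0$. The form $\omega_\infty$ defines a constant tamed structure \eqref{eq:kahler} on $\R/\Z\times\C^3$. Identify a neighborhood of $\R/\Z\times0$ with a neighborhood of a circle in $\R^7$. Since $\pi_1SO(6)\to\pi_1\R P^7$ is onto, we can choose the normal framing so that Lemma \ref{lem:flex} applies. After a deformation, $\R^7$ then contains a tube with this constant structure. After a homothety, the tube is as long and as wide as we like. Replace $\omega_\infty$ by $\omega'$ in the tube. The result is tamed by Lemma \ref{lem:kahler}, and the segment from $\omega_\infty$ to $\omega'$ gives a homotopy of $G_2$-structures. The tube now contains a copy of $\cB_0$, which we replace by $\cB$.
\end{proof}

\section{Computations}

\subsection{The topology of the model}

Let $F\subset P$ be the fixed set of the circle $S^1\subset SO(3)$ of rotations about the third axis. In the standard family it is $\{w_1=w_2=0\}$. So $F$ is the double cover of $\R^3$ branched along $L$, and $F\cong\R^3\#m(S^1\times S^2)$.

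\begin{prop}\label{prop:top}
If $m\geqslant1$, then $N$ is diffeomorphic to $N_m$.
\end{prop}

\begin{proof}
The smooth fibers of $\pi$ are simply-connected, so $\pi_1(P)$ is generated by lifts of meridians of $L$. These are trivial, because $\pi$ has local sections across $L$.

The nonzero direct images of $\Z$ are $R^0\pi_*\Z=\Z$ and $R^2\pi_*\Z$. The latter is the sign local system of $\lambda$, extended by zero over $L$, and so is isomorphic to $(\pi|_F)_*\Z/\Z$. The Leray spectral sequence gives $H^{k+2}(P;\Z)\cong\widetilde H^k(F;\Z)$. Hence $N$ is 2-connected and $H^4(N;\Z)\cong\Z^m$.

Consider the disk $\Delta$ of \eqref{eq:neck}. Near its boundary it is a circle times a ray in the $z$-plane. So the 2-spheres in the fibers over $\Delta$ shrink smoothly to points over $\partial\Delta$, and sweep out a homotopy 4-sphere $S\subset P$. There are no invariant 1-forms on $S^2$, so the invariant form $\phi_K|_S$ is determined by its integral over the 2-spheres. That integral is $4\pi\lambda|_\Delta=0$. Thus $S$ is coassociative for $\phi_K$, and its normal bundle is $\Lambda^+S$ \cite{mclean}. Therefore
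\[
\langle p_1(N),S\rangle=\pm\big(2\chi(S)+6\sigma(S)\big)=\pm4.
\]
On a closed spin 7-manifold $p_1$ is divisible by 4, see \cite[Section 2.2]{cgn2}. So $p_1(N)$ is four times a primitive class.
\end{proof}

\subsection{The $\nu$-invariant modulo 3}

We compute $\nu$ modulo 3 by localizing to the fixed set of a circle. Suppose that $S^1$ acts on a closed 7-manifold $M$, preserving a $G_2$-structure $\phi$. Assume that the fixed set is a connected 3-manifold $F$, and that the action is free elsewhere. The normal bundle $\cN$ of $F$ is then a complex plane bundle. The Hopf map gives $M/S^1$ a smooth structure, in which $F$ has normal bundle $E=\mathfrak{su}(\cN)$. The map $v\mapsto\iota_v\phi|_\cN$ identifies $TF$ with $E$.

If $M/S^1=S^6$, we obtain a trivialization $\alpha$ of $TF\oplus TF\cong TS^6|_F$, which is a 2-framing in the sense of Atiyah \cite{atiyah}. For any 2-framed oriented 3-manifold, define $p(F,\alpha)\in\Z/3$ to be the relative Pontryagin number $p_1(TZ\oplus TZ,\alpha)$ of an oriented coboundary $Z$. It is independent of $Z$ by the signature theorem.

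\begin{lemma}\label{lem:circle}
In this situation $\nu(M,\phi)\equiv p(F,\alpha)\pmod3$, where $F$ is oriented by a fixed local convention.
\end{lemma}

\begin{proof}
The bundle $E$ is trivial, and $J:\pi_3SO(3)\to\pi_6(S^3)$ is onto. By the Pontryagin--Thom construction, $F$ bounds a connected $Z\subset D^7$ with trivial normal bundle, which we again call $E$. Restriction $H^2(D^7\setminus Z;\Z)\to H^2(S^6\setminus F;\Z)$ is an isomorphism of infinite cyclic groups. So the circle bundle $M\setminus F$ extends over $D^7\setminus Z$. Fill it in along $Z$ by the disk bundle of a complex plane bundle $\cN$. This gives a spin coboundary $W$ of $M$, with a circle action whose fixed set is $Z$.

We have $\chi(W)=\chi(Z)$. Over $Z$, suitably oriented, the invariant part of the positive spinor bundle of $W$ is $S^+_Z\otimes_{\mathbb H}S$. Here $S$ is the half-spinor bundle of $\cN$ on which $S^1$ acts trivially. The bundles of self-dual and anti-self-dual forms of this real 4-plane bundle are $\Lambda^+Z$ and $E$, and on $F$ the spinor of $\phi$ identifies them as above. The complementary part of the spinor bundle has the same weights as $\cN$. By localization of the equivariant Euler class \cite{ab}, $n(W)$ is the relative Euler number of the invariant part, up to a universal sign. Hence, for a universal sign $\varepsilon$,
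\[
4\varepsilon\,n(W)=p_1(\Lambda^+Z-E)=2\chi(Z)+p_1(TZ-E),
\]
where all numbers are relative to the boundary. As $TZ\oplus E=TD^7|_Z$, the last term is $p_1(TZ\oplus TZ,\alpha)$. Modulo 3 we obtain
\[
\nu\equiv\chi(W)+4n(W)\equiv(1+2\varepsilon)\chi(Z)+\varepsilon\,p(F,\alpha).
\]
We may replace $Z$ by $Z\#(S^2\times S^2)$, which changes only $\chi(Z)$. So $\varepsilon=1$.
\end{proof}

\begin{prop}\label{prop:c}
Let $c$ be the change in $\bar\nu$ caused by the local model with $(m,\deg B)=(3,1)$. Then $c$ is prime to $6$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:inv}, $c$ is congruent modulo 48 to the change in $\nu$. We have $\nu\equiv b_0+b_1+b_2+b_3\pmod2$ by \cite[Theorem 1.3]{cn}. Since $N\cong N_3$, it follows that $c$ is odd.

Extend the spinor of $\phi_K$ from $\cB_0$ to a nowhere vanishing $S^1$-invariant spinor on $S^7$. There is no obstruction, since the invariant spinors have rank 4 over the 3-dimensional fixed set, and rank 8 over the 6-dimensional free part of the quotient. Use the same extension on $N$. By Remark \ref{rem:local} and Proposition \ref{prop:model},
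\[
c\equiv\nu(N)-\nu(S^7)\pmod{48}.
\]

Let $Y_1,Y_2,Y_3$ generate the $SO(3)$-action, and set $\mathfrak m=\iota_{Y_1}\iota_{Y_2}\phi_K$. Since $\phi_K$ vanishes on the fibers, this 1-form defines a map $\mathfrak m:P\to T^*\R^3$. Where $\tau\leqslant\tau_1$ it is, up to sign, the third row of $A$. It is proper and $S^1$-invariant, and outside $\cB$ it agrees with the corresponding map for $P_0$. By Cartan's formula it pulls back the canonical symplectic form to $\pm\iota_{Y_3}\phi_K$. So it is a submersion off $F$, and its quadratic part normal to $F$ is the Hopf map. It therefore induces a covering map, and hence a diffeomorphism, $P/S^1\to T^*\R^3$. This diffeomorphism is $C^1$ along $F$, which suffices.

Consequently $N/S^1\cong S^7/S^1=S^6$. In $T^*\R^3=\C^3$, the two fixed sets are the closures of the graphs of $\pm\lambda$ and $\pm\lambda_0$. These are Lagrangian, and the identification of $E$ with $TF$ is the one given by the symplectic form. So, up to complex conjugation, each 2-framing is the trivialization $TF\otimes\C\to\C^3$ given by the inclusion. By Lemma \ref{lem:circle}, we must show that $p(F,\alpha)$ changes as we pass from $\lambda_0$ to $\lambda$.

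We go by way of the graph of $\pm df$, which is an immersed Lagrangian copy of $\R^3$. Let $x,y$ be the base and fiber coordinates of $T^*\R^3$. Off the branch locus, the 2-framing is $dx+i\,dy=(1+i\mathsf H)\,dx$, where $\mathsf H$ is the real symmetric Hessian of a local primitive. The matrix $1+i\mathsf H$ is invertible for every real symmetric $\mathsf H$. So we may cut $\mathsf H$ off outside a thin neighborhood of the branch locus, and the 2-framing is determined by the germ of the 1-form there.

Passing from $df$ to $\lambda$ thus amounts to performing one and the same local modification three times. Here we choose the Morse charts to preserve orientation, as we may since the model has a reflection symmetry. This does not change $p(F,\alpha)\in\Z/3$.

It remains to compare $df$ with $df_0$. Use the coordinates $(t,\xi)$ on the graph, where $z=\xi^2$. Near the axis $y_2-iy_3=B\xi$ and $y_1=O(|\xi|^3)$. The complex coordinates $(x_2+iy_2)\pm i(x_3+iy_3)$ restrict to $\xi^2+i\bar B\bar\xi$ and $\bar\xi^2+iB\xi$. Cut off $\mathsf H$ by $\varrho(|\xi|)$, and discard its entries involving $dt$, whose contributions vanish on the axis. The 2-framing becomes
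\[
1\oplus\begin{pmatrix}2\xi&i\varrho\bar B(t)\\ i\varrho B(t)&2\bar\xi\end{pmatrix},
\]
and that of $df_0$ is the same with $B=1$. The $2\times2$ block is a positive multiple of an element of $SU(2)$. Its first column points in the direction $(0,-i)$ exactly where $\xi=0$ and $B(t)=-1$. So the two 2-framings differ by $\pm\deg B=\pm1$ in $\pi_3SU(2)\cong\pi_3SO(6)$. A generator of this group changes the relative Pontryagin number by $\pm2$. Hence $c\equiv\pm2\pmod3$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Take the local model with $(m,\deg B)=(3,1)$. Insert $(k+j)/2$ copies of it into $M$, and $(k-j)/2$ copies of its mirror image. By Proposition \ref{prop:top} and the uniqueness of $N_b$, the result is $M\#N_{3k}$. By Proposition \ref{prop:add} the change in $\bar\nu$ is $jc$, and by Proposition \ref{prop:c} the integer $c$ is prime to 6.
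\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We use two known facts, both recalled in \cite[Section 1]{cgn2}. The manifold $N_{97}$ has a torsion-free $G_2$-structure \cite{cgn}. Also, two $G_2$-structures on the oriented manifold $N_b$ which have the same $\nu$-invariant are related by a homotopy and an orientation-preserving diffeomorphism \cite[Theorem 6.9]{cn}.

Write $b=97+2i+3k$ with $i\in\{0,1,2\}$, so that $k+1\geqslant(b-98)/3\geqslant24$. Inserting $i$ copies of the local model with $m=2$ into $N_{97}$ gives a tamed structure on $N_{97+2i}$. Theorem \ref{thm:sum} then gives $k+1$ tamed structures on $N_b$, whose $\bar\nu$-invariants form an arithmetic progression with step $2c$. Since $c$ is prime to 6, each of the 24 residues modulo 48 allowed by the parity constraint occurs at least $\lfloor(k+1)/24\rfloor$ times. Pulling back by diffeomorphisms, we obtain that many tamed structures, with distinct values of $\bar\nu$, in every homotopy class. The classes which induce the opposite orientation are covered by taking mirror images.
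\end{proof}

\begin{thebibliography}{CGN18}

\bibitem[Ati90]{atiyah} M.~F. Atiyah, \emph{On framings of 3-manifolds}, Topology \textbf{29} (1990), 1--7.

\bibitem[AB84]{ab} M.~F. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology \textbf{23} (1984), 1--28.

\bibitem[APS75]{aps} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69.

\bibitem[Cal69]{calabi} E. Calabi, \emph{An intrinsic characterization of harmonic one-forms}, Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 101--117.

\bibitem[CGN15]{cgn} D. Crowley, S. Goette and J. Nordstr\"om, \emph{An analytic invariant of $G_2$ manifolds}, arXiv:1505.02734.

\bibitem[CGN18]{cgn2} D. Crowley, S. Goette and J. Nordstr\"om, \emph{Distinguishing $G_2$-manifolds}, arXiv:1808.05585.

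\bibitem[CN15]{cn} D. Crowley and J. Nordstr\"om, \emph{New invariants of $G_2$-structures}, Geom. Topol. \textbf{19} (2015), 2949--2992.

\bibitem[CN19]{cn-class} D. Crowley and J. Nordstr\"om, \emph{The classification of 2-connected 7-manifolds}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1--54.

\bibitem[Don17]{donaldson} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, Algebra, Geometry, and Physics in the 21st Century, Progr. Math. \textbf{324}, Birkh\"auser, 2017, 1--29.

\bibitem[DS11]{ds} S. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surv. Differ. Geom. \textbf{16} (2011), 1--41.

\bibitem[For]{fornasin} N. Fornasin, \emph{$\eta$ invariants under degeneration to cone-edge singularities}, Doctoral dissertation, Albert-Ludwigs-Universit\"at Freiburg.

\bibitem[GNZ20]{gnz} S. Goette, J. Nordstr\"om and D. Zagier, \emph{Nu-invariants of extra-twisted connected sums}, arXiv:2010.16367.

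\bibitem[Joy96]{joyce} D. Joyce, \emph{Compact Riemannian 7-manifolds with holonomy $G_2$. I, II}, J. Differential Geom. \textbf{43} (1996), 291--328, 329--375.

\bibitem[Joy16]{joyce-conj} D. Joyce, \emph{Conjectures on counting associative 3-folds in $G_2$-manifolds}, arXiv:1610.09836.

\bibitem[JK17]{jk} D. Joyce and S. Karigiannis, \emph{A new construction of compact torsion-free $G_2$-manifolds by gluing families of Eguchi--Hanson spaces}, arXiv:1707.09325.

\bibitem[Li19]{li} Y. Li, \emph{A new complete Calabi--Yau metric on $\C^3$}, Invent. Math. \textbf{217} (2019), 1--34.

\bibitem[McL98]{mclean} R.~C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem[Nor18]{nordstrom} J. Nordstr\"om, \emph{Extra-twisted connected sum $G_2$-manifolds}, arXiv:1809.09083.

\bibitem[Sca20]{scaduto} C. Scaduto, \emph{Computing $\nu$-invariants of Joyce's compact $G_2$-manifolds}, arXiv:2008.07239.

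\bibitem[Yan25]{yan} D. Yan, \emph{A construction of non-degenerate $\Z_2$-harmonic 1-forms on $\R^n$ and its geometric applications}, preprint, 2025.

\end{thebibliography}

\end{document}
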